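\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Pp}[subsubsection]{Proposition}
\newtheorem{Lm}[subsubsection]{Lemma}
\newtheorem{Cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{Rem}[subsubsection]{Remark}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Bunt}{\widetilde{\mathrm{Bun}}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\ICs}{\mathrm{IC}^{\frac{\infty}{2}}}
\newcommand{\bIC}{\mathbf{IC}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Sat}{\on{Sat}}
\newcommand{\Av}{\on{Av}}
\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
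\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gt}{\mathfrak t}
\newcommand{\bA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title[Semi-infinite parabolic IC-sheaf: a short proof]
{A short proof of the comparison theorem for the semi-infinite parabolic IC-sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dhillon and Lysenko identified the semi-infinite $\IC$-sheaves attached to a
parabolic subgroup $P$ of a reductive group with pullbacks of $\IC$-sheaves from
Drinfeld's compactification of $\Bun_P$. We give a short proof of their theorem.
Both sides satisfy two cohomological bounds, and a sheaf with these bounds is
determined by its restriction to the open stratum. No stalk of the global sheaf has
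to be computed, and no comparison map has to be constructed by hand. We also shorten
their identification of the semi-infinite $\IC$-sheaf with the dual baby Verma object.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\ssec{Background}

\sssec{} Let $G$ be a connected reductive group and $P=MU$ a parabolic subgroup. Put
$\cO=k[[t]]$ and $F=k((t))$. For $P\ne G$, the closures of the $M(\cO)U(F)$-orbits on
the affine Grassmannian are infinite-dimensional and have no $\IC$-sheaves in the
usual sense. There are two replacements. The older one is global: it is the
$\IC$-sheaf of Drinfeld's compactification $\Bunt_P$, studied in
\cite{FFKM, BG, BFGM}. The other is local: it is a colimit of translated spherical
$\IC$-sheaves, introduced by Gaitsgory \cite{Ga1} for a Borel subgroup.

Gaitsgory proved that his sheaf is the pullback of the global one. Dhillon and Lysenko
(\cite{DL}, Section~4.2) extended the construction and the result to every parabolic
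and every orbit. We call their result the \emph{comparison theorem}. It is
Theorem~\ref{Thm_main} below.

\sssec{} The proofs in \cite{Ga1, DL} have two stages. A map between the two sheaves is
built from the Hecke property of the global one. The hyperbolic restrictions of both
are then computed, using the analysis in \cite{BFGM} of intersections of
semi-infinite orbits, and the map is traced through the computation. Achar, Dhillon and
Riche \cite{ADR} follow a similar plan for a Borel subgroup and general coefficients.

A second route first constructs a factorizable version of the local sheaf over the Ran
space, where it can be compared with an intermediate extension; see
\cite{Ga2, H, FH, DL2}. The local theory has recently been generalized by Riche and
Situ \cite{RS}.

\ssec{What is proved here}

\sssec{} We reprove the comparison theorem for all parabolics, all orbits and all
components of $\Bun_M$. In a suitable normalization, both sheaves have the following
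property along each boundary stratum:
\begin{quote}
the hyperbolic restriction lies in degrees $\le 0$, and the $!$-restriction is
constant along the $U(F)$-orbits and lies in degrees $\ge 2$.
\end{quote}
Because of the gap between $0$ and $2$, an isomorphism between two such sheaves over
the open stratum extends uniquely (Proposition~\ref{Pp_rigid}).

For the local sheaf the bounds are immediate from the Satake equivalence and parity
vanishing. For the global sheaf they follow from the defining inequality of an
intermediate extension (Proposition~\ref{Pp_estimate}). Moving a point along the curve
improves that inequality by one degree. Factorization multiplies the improvement by
the number of points, and Artin vanishing converts the result into the bound on the
hyperbolic restriction.

\sssec{} For the basic orbit we use none of the following: the Hecke property of the
global sheaf, its local acyclicity over $\Bun_M$, the dimension estimates and stalk
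computations of \cite{BFGM}, or the Ran space. For the other orbits we quote
Theorem~4.1.3 of \cite{BG} on Hecke functors for $M$, as \cite{DL} does. We use
definitions from \cite{DL}, but no result proved there.

The same argument gives the comparison of standard objects
(Theorem~\ref{Thm_standard}). Section~\ref{Sect_Verma}, which is independent of the
rest, gives a short proof of another main result of \cite{DL}, the relation with the
dual baby Verma object.

\sssec{} Several ingredients are borrowed. Proposition~\ref{Pp_rigid} is a variant of
Deligne's characterization of intermediate extensions \cite{BBD}, and recognition by
degree bounds is also the method of \cite{Ga2, FH} over the Ran space. The local
estimates are essentially in \cite{Ga1, DL}, and so is the passage to Zastava spaces
by Braden's theorem. Factorization and contraction are the tools of the inductive stalk
computations in \cite{FFKM, BFGM}, and modifying torsors at an auxiliary point is a
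standard device. What we add is that, over a single point of the curve, the two bounds
already prove the theorem, and that the global bounds have a direct proof.

\ssec{Conventions and notation}

\sssec{} The ground field $k$ is algebraically closed, and the coefficient field $e$
is algebraically closed of characteristic zero. As in \cite{DL}, $\Shv$ denotes the DG
category of ind-constructible sheaves, and $[G,G]$ is assumed simply connected. We
write $\HOM$ for the complex of morphisms and $\omega$ for the dualizing sheaf.
Nilpotents do not affect sheaves and are ignored.

Fix a maximal torus and a Borel subgroup with $T\subset M$ and $T\subset B\subset P$.
Let $P^-=MU^-$ be the opposite parabolic. Let $\Lambda^+_M$ be the set of $M$-dominant
coweights and $\Lambda_{G,P}$ the cocharacter lattice of $M/[M,M]$. Write
$\bar\lambda\in\Lambda_{G,P}$ for the image of a coweight $\lambda$, and
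$\Lambda_{G,P}^{pos}$ for the monoid generated by the images of the simple coroots.
Put $\check\rho_P=\check\rho-\check\rho_M$.

Let $\gamma$ be the sum of the coroots corresponding to the roots of $U$. It is a
central cocharacter of $M$ and has positive weights on $\on{Lie}U$. The groups
$U_n=t^{-n\gamma}U(\cO)t^{n\gamma}$ increase and exhaust $U(F)$.

We write $\Sat$, $\Sat_M$ for the Satake functors, and $V^\lambda$, $V_M^\lambda$ for
the irreducible modules over the dual groups $\check G$, $\check M$.

\sssec{} We use two standard facts about an equivariant complex $K$ on a variety with
a $\Gm$-action.

\emph{Braden's theorem} (\cite{Br, Ri}). Suppose the action is locally linearizable.
Let $v^\pm$ be the maps from the attractor and the repeller to the variety, and
$\gt^\pm$ their projections to the fixed locus. Then
$\gt^+_!(v^+)^*K\cong\gt^-_*(v^-)^!K$, functorially in $K$.

\emph{The contraction principle} (\cite{BFGM}, Section~5; \cite{DG}). Let $p:Z\to N$
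have a section $s$. Suppose the action on $Z$ extends to an action over $N$ of the
multiplicative monoid $\bA^1$, with $0$ acting as $sp$. Then $p_*K\cong s^*K$.

\section{Semi-infinite sheaves}

\ssec{Local and global objects}

\sssec{} For $\theta\in\Lambda_{G,P}$ let $\Gr_M^\theta$ be the corresponding
component of $\Gr_M$, and $i_\theta:\Gr_M^\theta\to\Gr_G$ its inclusion. There are
diagrams
$$
\Gr_M^\theta\xleftarrow{\ \gt_\theta\ }\Gr_P^\theta\xrightarrow{\ v_\theta\ }\Gr_G,
\qquad
\Gr_M^\theta\xleftarrow{\ \gt^-_\theta\ }\Gr_{P^-}^\theta
\xrightarrow{\ v^-_\theta\ }\Gr_G,
$$
which describe the attractor and the repeller for the action of $\gamma$. The
$\Gr_P^\theta$ stratify $\Gr_G$. The union $\overline{\Gr}{}_P^{\theta_0}$ of the
strata with $\theta_0-\theta\in\Lambda^{pos}_{G,P}$ is closed.

For $\eta\in\Lambda_M^+$ let $\Gr_M^\eta\subset\Gr_M^{\bar\eta}$ be the
$M(\cO)$-orbit of $t^\eta$. Its preimage $S_P^\eta\subset\Gr_P^{\bar\eta}$ is the
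$M(\cO)U(F)$-orbit of $t^\eta$.

\sssec{}\label{Sect_def}
For $n$ such that $n\gamma+\eta$ is dominant, put
$$
A_n=t^{-n\gamma}\Sat(V^{n\gamma+\eta})[\la n\gamma,2\check\rho\ra]
\in\Shv(\Gr_G)^{M(\cO)}.
$$
The transition map $A_n\to A_{n+1}$ is obtained by convolving the natural map
$\delta_{t^\gamma}[-\la\gamma,2\check\rho\ra]\to\Sat(V^\gamma)$ with
$\Sat(V^{n\gamma+\eta})$ and projecting to the Cartan component. The semi-infinite
$\IC$-sheaf is
$$
\ICs_{P,\eta}=\colim_n A_n.
$$
In \cite{DL} the colimit runs over the dominant central cocharacters of $M$. The
multiples of $\gamma$ are cofinal among these.

We need only one property of the transition maps: \emph{they are isomorphisms on the
$!$-fibres at $t^\eta$}. Indeed, the convolution morphism is an isomorphism over the
open orbit of its image. So near $t^\eta$ the transition map is, up to the shift
$[-\la\eta,2\check\rho\ra]$, the canonical map $\omega_{Y'}\to\omega_Y$ for a closed
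subvariety $Y'\subset Y$ through $t^\eta$.

\sssec{} Let $X$ be a smooth projective connected curve of genus $g$. Fix $x\in X$ and
identify its completed local ring with $\cO$. The ind-stack ${}_{x,\infty}\Bunt_P$ of
\cite{BG} classifies torsors $\cF_M$, $\cF_G$ on $X$ together with injections
$$
\cV^U_{\cF_M}\to\cV_{\cF_G}(\infty x),
$$
given for all $G$-modules $\cV$ and satisfying the Pl\"ucker relations. The closed
substack $\Bunt_P$ is the locus where these maps are regular. The open substack
$j:\Bun_P\to\Bunt_P$ is the locus where they are embeddings of vector bundles.

We say that $\cF_M$ has degree $\epsilon\in\Lambda_{G,P}$ if the line bundle attached
to each character $\check\lambda$ of $M$ has degree $-\la\epsilon,\check\lambda\ra$.
The corresponding component of $\Bun_P$ has dimension
$$
d_\epsilon=(g-1)\dim P+\la\epsilon,2\check\rho_P\ra.
$$

\sssec{} Let $\cY$ classify $\cF_M$, $\cF_G$ and an isomorphism
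$\cF_M\times^MG\cong\cF_G$ over $X-x$. Restricting to the formal disc at $x$,
respectively passing to the Pl\"ucker maps, gives
$$
M(\cO)\backslash\Gr_G\xleftarrow{\ \pi_{loc}\ }\cY
\xrightarrow{\ \pi_{glob}\ }{}_{x,\infty}\Bunt_P.
$$
For an $M(\cO)$-stable $Z\subset\Gr_G$ put
$Z(\cY)=\pi_{loc}^{-1}(M(\cO)\backslash Z)$. We keep the letters
$i_\theta,v_\theta,\gt_\theta$ for the induced maps. Over a small smooth chart
$S\to\Bun_M$ the stack $\cY$ becomes $S\times\Gr_G$, and $\pi_{loc}^!K$ becomes
$\omega_S\boxtimes K$.

Consider the points of ${}_{x,\infty}\Bunt_P$ given by a $P$-torsor on $X$ and a
modification $\cF_M$ of its Levi quotient at $x$, in relative position $\Gr_M^\eta$.
They form a smooth locally closed substack whose preimage in $\cY$ is
$S_P^\eta(\cY)$. Let $\IC^\eta_{glob}$ be the $\IC$-sheaf of its closure, which is
denoted ${}_{x,\ge-w_0^M(\eta)}\Bunt_P$ in \cite{BG, DL}. Put
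$$
\bIC^\eta=\IC^\eta_{glob}[d_\epsilon]
\quad\text{over the locus where $\cF_M$ has degree $\epsilon$.}
$$
Thus $\bIC^0$ is the shift of the $\IC$-sheaf of $\Bunt_P$ that restricts to $\omega$
on $\Bun_P$.

\begin{Thm}\label{Thm_main}
For every $\eta\in\Lambda^+_M$ there is a canonical isomorphism
$$
\pi_{loc}^!\,\ICs_{P,\eta}\cong\pi_{glob}^!\,\bIC^\eta
$$
in $\Shv(\cY)$. It is the unique one extending the identification of both sides with
$\omega[-\la\eta,2\check\rho\ra]$ over $S_P^\eta(\cY)$.
\end{Thm}

\begin{Thm}\label{Thm_standard}
Let $\Delta\in\Shv(\cY)$ be the $!$-extension of $\omega$ from $S^0_P(\cY)$. The
natural map $\Delta\to\pi_{glob}^!j_!\omega$ is an isomorphism.
\end{Thm}

Both theorems are proved in Section~\ref{Sect_proofs}.

\ssec{Extension from the open stratum}

\sssec{} In this subsection a sheaf lives either on $M(\cO)\backslash\Gr_G$ or on
$\cY$. Write
$$
J_\theta K=(\gt_\theta)_!v_\theta^*K
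$$
for its hyperbolic restriction. Call $K$ \emph{fibrewise constant} if, for all
$\theta$, the sheaf $v_\theta^!K$ is in the essential image of $\gt_\theta^!$. In that
case $v_\theta^!K\cong\gt_\theta^!i_\theta^!K$.

\begin{Lm}\label{Lm_constant}
i) The functor $\gt_\theta^!$ is fully faithful. In particular, membership in its
essential image can be tested over an open cover of the base.

ii) Let $K=\colim K_n$ in $\Shv(\Gr_G)^{M(\cO)}$, where $K_n$ is
$M(\cO)U_n$-equivariant. Then $K$ is fibrewise constant.
\end{Lm}
\begin{proof}
Let $N\subset\Gr_M^\theta$ be closed, $M(\cO)$-stable and of finite type. The fibre of
$\gt_\theta$ over $mM(\cO)\in N$ is $U(F)/mU(\cO)m^{-1}$. For large $n$ all the groups
$mU(\cO)m^{-1}$ lie in $U_n$. Then $U_nN\to N$ is a fibration in affine spaces, and
$U_n$ acts transitively on the fibres with prounipotent stabilizers. So $!$-pullback
along it is fully faithful, with image the $U_n$-equivariant sheaves. The same holds
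$M(\cO)$-equivariantly, and after twisting by $\cF_M$. The schemes $U_nN$ exhaust
$\Gr_P^\theta$, and i) follows by passing to the limit.

In ii), the $!$-restriction of $K_{n'}$ to $U_nN$ is a pullback from $N$ for all
$n'\ge n$. Hence so is that of $K$, and we pass to the limit again.
\end{proof}

\sssec{} A sheaf on $M(\cO)\backslash\Gr_M^\theta$ has \emph{normalized degrees}
$\le m$ if the underlying sheaf on $\Gr_M^\theta$ has perverse degrees
$\le m+\la\theta,2\check\rho_P\ra$. For a sheaf on $\Gr_M^\theta(\cY)$ we require
perverse degrees
$$
\le m+\la\theta,2\check\rho_P\ra-\dim\Bun_M.
$$
Normalized degrees $\ge m$ are defined in the same way.

\begin{Def}
A sheaf $K$ is \emph{of $\IC$ type $\theta_0$} if it is fibrewise constant, is
supported on $\overline{\Gr}{}_P^{\theta_0}$, and satisfies the following for every
$\theta\ne\theta_0$:
\begin{itemize}
\item[(a)] $J_\theta K$ has normalized degrees $\le0$;
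\item[(b)] $i_\theta^!K$ has normalized degrees $\ge2$.
\end{itemize}
\end{Def}

On charts one sees that $\pi_{loc}^!$ commutes with $v_\theta^*$ and
$(\gt_\theta)_!$ and preserves normalized degrees. So it preserves $\IC$ type.

\begin{Pp}\label{Pp_rigid}
Let $K,L$ be fibrewise constant and supported on $\overline{\Gr}{}_P^{\theta_0}$.
Assume that both are of $\IC$ type $\theta_0$, or that $J_\theta K=J_\theta L=0$ for
all $\theta\neq\theta_0$. Then every morphism $v_{\theta_0}^!K\to v_{\theta_0}^!L$
extends uniquely to a morphism $K\to L$, and isomorphisms extend to isomorphisms.
\end{Pp}
\begin{proof}
For $\theta\ne\theta_0$ the complex
\begin{equation}\label{eq_graded}
\HOM(v_\theta^*K,v_\theta^!L)\cong\HOM(v_\theta^*K,\gt_\theta^!i_\theta^!L)
\cong\HOM(J_\theta K,i_\theta^!L)
\end{equation}
lies in degrees $\ge2$.

Let $\Omega_n$ be the union of the strata for which $\theta_0-\theta$ is a sum of at
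most $n$ simple coroots. The $\Omega_n$ are open in $\overline{\Gr}{}_P^{\theta_0}$
and exhaust it, and $\Omega_0$ is the stratum $\theta_0$. Hence
$\HOM(K,L)=\lim_n\HOM_{\Omega_n}(K,L)$. The fibre of
$\HOM_{\Omega_n}\to\HOM_{\Omega_{n-1}}$ is a finite sum of complexes
\eqref{eq_graded}. Degrees $\ge2$ are preserved by extensions and limits, so the fibre
of $\HOM(K,L)\to\HOM_{\Omega_0}(K,L)$ lies in degrees $\ge2$. This map is therefore
bijective on $H^0$.

For the last assertion, apply this also to the pairs $(L,K)$, $(K,K)$ and $(L,L)$.
\end{proof}

\ssec{Bounds for the local sheaf}

\sssec{} We need three facts about spherical perverse sheaves.
\begin{itemize}
\item[(S1)] $J_\theta\Sat(V)\cong\Sat_M(V_\theta)[-\la\theta,2\check\rho_P\ra]$, where
$V_\theta\subset V$ is the subspace on which the centre of $\check M$ acts by $\theta$
(\cite{BG}, Theorem~4.3.4). Also, $\Sat(V^\lambda)$ is supported on
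$\overline{\Gr}{}_P^{\bar\lambda}$.
\item[(S2)] For dominant $\nu\neq\lambda$, the $!$-fibre of $\Sat(V^\lambda)$ at
$t^\nu$ lies in degrees $\ge\la\nu,2\check\rho\ra+2$. Here the $\IC$ condition gives
$+1$, and parity vanishing (\cite{BR}, Section~4) improves it to $+2$.
\item[(S3)] Convolution with a spherical perverse sheaf is t-exact on the spherical
category \cite{MV}.
\end{itemize}
Put $\cS_\eta=\Sat_M(V_M^\eta)[-\la\eta,2\check\rho_P\ra]$.

\begin{Pp}\label{Pp_local}
The sheaf $\ICs_{P,\eta}$ is of $\IC$ type $\bar\eta$, and its restriction to
$\Gr_P^{\bar\eta}$ is $\gt_{\bar\eta}^!\cS_\eta$.
\end{Pp}
\begin{proof}
Write $K=\ICs_{P,\eta}$. Each $A_n$ is $M(\cO)U_n$-equivariant, so $K$ is fibrewise
constant by Lemma~\ref{Lm_constant}. By (S1), $A_n$ is supported on
$\overline{\Gr}{}_P^{\bar\eta}$ and $J_\theta A_n$ is in normalized degree $0$. This
gives the support condition and (a).

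Let $\nu\in\Lambda_M^+$ with $\bar\nu\ne\bar\eta$. For large $n$ the coweight
$n\gamma+\nu$ is dominant. By (S2), the $!$-fibre of $A_n$ at $t^\nu$, and hence that
of $K$, lies in degrees $\ge\la\nu,2\check\rho\ra+2$. The orbit $\Gr_M^\nu$ has
dimension $\la\nu,2\check\rho_M\ra$. So the $!$-restriction of $K$ to it has perverse
degrees $\ge\la\nu,2\check\rho_P\ra+2$. This is (b).

The stratum $\bar\eta$ is open in $\overline{\Gr}{}_P^{\bar\eta}$, so
Lemma~\ref{Lm_constant}~i) gives $i_{\bar\eta}^!K\cong J_{\bar\eta}K$. The top weight
space of $V^{n\gamma+\eta}$ for the centre of $\check M$ is $V_M^{n\gamma+\eta}$, so
$J_{\bar\eta}A_n\cong\cS_\eta$ by (S1). A sequential colimit of copies of this shifted
simple perverse sheaf is either $0$ or $\cS_\eta$. By Section~\ref{Sect_def}, the
$!$-fibre of $K$ at $t^\eta$ is $e[-\la\eta,2\check\rho\ra]$. This excludes $0$ and
fixes the isomorphism.
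\end{proof}

\begin{Cor}\label{Cor_Hecke}
$\cS_\eta\ast\ICs_{P,0}\cong\ICs_{P,\eta}$.
\end{Cor}
\begin{proof}
The group $M(F)$ permutes the strata $\Gr_P^\theta$ and commutes with their
projections to $\Gr_M$. By proper base change, $\cS_\eta\ast-$ therefore commutes with
$v^*$, $v^!$, $\gt_!$ and $\gt^!$, the index $\theta$ being replaced by
$\theta+\bar\eta$. It preserves normalized degrees by (S3). Thus both sides are of
$\IC$ type $\bar\eta$ and restrict to $\gt_{\bar\eta}^!\cS_\eta$ on the open stratum.
Apply Proposition~\ref{Pp_rigid}.
\end{proof}

\section{Comparison with the $\IC$-sheaf of $\Bunt_P$}

\ssec{Zastava spaces}

\sssec{} Let $\mu\in\Lambda^{pos}_{G,P}$, and let $X^\mu$ be the variety of
$\Lambda^{pos}_{G,P}$-valued divisors of degree $\mu$. The Zastava stack $\cZ^\mu$
classifies a divisor $D\in X^\mu$, an $M$-torsor $\cF_M$, a $P^-$-torsor $\cF_{P^-}$
with Levi quotient $\cF'_M$, and an isomorphism $\cF_M\times^MP^-\cong\cF_{P^-}$ away
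from $D$. Two conditions are imposed:
\begin{itemize}
\item the isomorphism identifies $\cF'_{M/[M,M]}$ with $\cF_{M/[M,M]}(D)$;
\item the maps $\cV^U_{\cF_M}\to\cV_{\cF_{P^-}}$ are regular for all $G$-modules $\cV$.
\end{itemize}
Similarly, $\cM^\mu$ classifies $D$, $\cF_M$, $\cF'_M$ and an isomorphism
$\cF_M\cong\cF'_M$ away from $D$, such that the first condition holds and the maps
$\cV^U_{\cF_M}\to\cV^U_{\cF'_M}$ are regular.

We have a projection $p:\cZ^\mu\to\cM^\mu$, its section $s$ given by
$\cF_{P^-}=\cF'_M\times^MP^-$, and a map $q:\cZ^\mu\to\Bunt_P$. Put
$\mathring\cZ^\mu=q^{-1}(\Bun_P)$. For $\mu\ne0$ the image of $s$ does not meet
$\mathring\cZ^\mu$. Let $\IC_{\cZ^\mu}$ be the intermediate extension of the
$\IC$-sheaf of $\mathring\cZ^\mu$. Let $\cZ_x^\mu$ and $\cM_x^\mu$ be the fibres over
$\mu x\in X^\mu$, and $\iota:\cM_x^\mu\to\cM^\mu$ the inclusion.

Taking $\cF'_M$ trivial gives schemes of finite type
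$Z^\mu\to\on{Mod}^\mu\to X^\mu$. These make sense for any smooth curve.

\sssec{} We recall the elementary geometry of these spaces from Sections 2, 3 and~5
of \cite{BFGM}.
\begin{itemize}
\item[(Z1)] The map $\cZ^\mu\to\Bunt_P\times_{\Bun_G}\Bun_{P^-}$ is an open immersion.
Its image lies in the locus where the two reductions are generically opposite.
\item[(Z2)] The action of $\gamma^{-1}$ by conjugation extends to an action of $\bA^1$
on $\cZ^\mu$ over $\cM^\mu$, with $0$ acting as $sp$. The group $\Gm$ preserves
$\mathring\cZ^\mu$.
\item[(Z3)] Over the locus of disjoint divisors in $X^{\mu_1}\times X^{\mu_2}$, the
pullback of $Z^{\mu_1+\mu_2}$ is $Z^{\mu_1}\times Z^{\mu_2}$. This is compatible with
$p$, $s$ and the open parts.
\end{itemize}

\sssec{}\label{Sect_model}
Away from $D$ all the data are determined by $\cF'_M$. By Beauville--Laszlo gluing,
the spaces above therefore depend only on the formal completion of the curve along $D$
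and on the restriction of $\cF'_M$ to it. This explains (Z3). It also reduces local
questions to the affine line, as follows.

A rational function on $X$ with a simple zero at $x$ gives an \'etale map from a
neighbourhood $W$ of $\mu x$ in $X^\mu$ to $(\bA^1)^\mu$. After shrinking $W$, it
identifies the completions along the universal divisors, and $\mu x$ is the only
preimage of $\mu\cdot0$. Since $M$ is smooth, $\cF'_M$ becomes trivial on the
completion over some smooth cover $R\to\Bun_M\times W$. The pullback of
$(\cZ^\mu,\mathring\cZ^\mu,\cM^\mu,s)$ to $R$ is then isomorphic to the pullback,
along the smooth map $R\to(\bA^1)^\mu$, of the corresponding schemes for the curve
$\bA^1$. This isomorphism matches the fibres over $\mu x$ and $\mu\cdot0$.

\ssec{The main estimate}

\begin{Pp}\label{Pp_estimate}
Let $\mu\ne0$. Then
\begin{itemize}
\item[i)] $\iota^!s^!\,\IC_{\cZ^\mu}$ has perverse degrees $\ge2$;
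\item[ii)] $\iota^!s^*\,\IC_{\cZ^\mu}$ has perverse degrees $\le0$.
\end{itemize}
\end{Pp}
\begin{proof}
The assertions are local in the smooth topology. By Section~\ref{Sect_model} we may
work with the schemes $Z^\mu$ and $f:\on{Mod}^\mu\to C^\mu$ for $C=\bA^1$, taking
$x=0$. Put $K^\mu=s^*\IC_{Z^\mu}$. Recall that a complex has perverse degrees $\le m$
if and only if $\dim\on{supp}\mathcal H^i\le m-i$ for all $i$.

\Step1 The image of $s$ lies in the boundary, so $K^\mu$ has perverse degrees $\le-1$.
The supports of its cohomology sheaves are stable under the translations of $C$, and
these move the divisor $\mu\cdot0$ along a curve. Intersecting such a support with
$f^{-1}(\mu\cdot0)$ thus lowers its dimension by at least one. Hence $\iota^*K^\mu$
has perverse degrees $\le-2$. Verdier duality gives i).

\Step2 Let $C_d\subset C^\mu$ be the locally closed set of divisors whose support
consists of exactly $d$ points. It has dimension at most $d$. By (Z3), the
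$*$-restriction of $K^\mu$ to the fibre over $\mu_1x_1+\dots+\mu_dx_d\in C_d$ is the
exterior product of the $*$-restrictions of the $K^{\mu_i}$ to the fibres over
$\mu_ix_i$. By Step~1 it has perverse degrees $\le-2d$.

It follows that the $*$-restriction of $K^\mu$ to $f^{-1}(C_d)$ has perverse degrees
$\le-2d+d=-d$. So does its extension by zero $K_d$. Since $K^\mu$ is a successive
extension of the $K_d$, it remains to show that $\iota^!K_d$ has perverse degrees
$\le0$.

\Step3 The complex $K_d$ is supported over the closure $\overline C_d$, an affine
variety of dimension at most $d$. We may assume that $\overline C_d$ contains
$\mu\cdot0$. Choose $d$ functions on $\overline C_d$ for which this point is an
isolated common zero.

For any function $h$, the inclusion of $\{h\ne0\}$ is affine. Its $*$-pushforward is
therefore right t-exact, by Artin vanishing (\cite{BBD}, Th\'eor\`eme~4.1.1). By the
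localization triangle, $!$-restriction to $\{h=0\}$ raises an upper bound on perverse
degrees by at most one. Applying this $d$ times shows that $\iota^!K_d$ has perverse
degrees $\le-d+d=0$.
\end{proof}

\begin{Rem}
For $G=\mathrm{SL}_2$, $P=B$ and $\mu$ equal to $n$ times the simple coroot, one has
$Z^\mu=\bA^{2n}$ and $K^\mu=\omega_{\bA^n}$. The two complexes in the proposition are
then in degrees $2n$ and $0$.
\end{Rem}

\ssec{Twisting at an auxiliary point}

\sssec{}\label{Sect_ample}
Call an $M$-torsor $\cF'_M$ \emph{ample} if $H^1(X,V_{\cF'_M})=0$ for every
irreducible subquotient $V$ of the $M$-module $\on{Lie}U$. This is an open condition,
with two consequences.

First, $U$ has an $M$-stable normal filtration whose quotients are vector groups,
subquotients of $\on{Lie}U$. So over the ample locus every $P$-torsor is split, and
$\Bun_P\to\Bun_M$ is the classifying stack of the group scheme $H^0(X,U_{\cF'_M})$.
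This group scheme is an iterated extension of vector bundles. Pullback along
$\Bun_P\to\Bun_M$, or along any base change of it, is therefore an equivalence on
sheaves over the ample locus.

Second, $H^1(X,(\on{Lie}G/\on{Lie}P^-)_{\cF_{P^-}})=0$ when the Levi quotient of
$\cF_{P^-}$ is ample. Thus $\Bun_{P^-}\to\Bun_G$ is smooth there. By (Z1), $q$ is
smooth wherever $\cF'_M$ is ample. On that locus, Riemann--Roch shows that
$\mathring\cZ^\mu$ has dimension
$$
r_\mu=\dim\Bun_P+\dim\Bun_{P^-}-\dim\Bun_G=\dim\Bun_M+\la\mu,2\check\rho_P\ra.
$$

\sssec{} Fix $y\in X-x$, and let $\cF_M(\gamma y)$ be the twist of $\cF_M$ by the
central torsor $\gamma(\cO_X(y))$. By Serre vanishing, any $M$-torsor becomes ample
after enough such twists.

Let $\tau$ be the automorphism of $\cY$ that replaces $\cF_M$ by $\cF_M(\gamma y)$ and
changes nothing over $X-y$. It commutes with $\pi_{loc}$, so it preserves the strata
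and their projections. Put
$$
\cK_{!*}=\pi_{glob}^!\,\bIC^0,\qquad\cK_!=\pi_{glob}^!\,j_!\omega.
$$
Both are supported on the closed substack
$\widetilde\cY=\pi_{glob}^{-1}(\Bunt_P)$.

\begin{Lm}\label{Lm_twist}
$\tau^!\cK_{!*}\cong\cK_{!*}$ and $\tau^!\cK_!\cong\cK_!$.
\end{Lm}
\begin{proof}
Let $\Bunt{}_P^y\subset\Bunt_P$ be the open substack where the Pl\"ucker maps define a
genuine $P$-torsor near $y$. It contains the image of $\widetilde\cY$. A $P$-torsor
with Levi quotient $\cF_M$ is the same as a torsor under $U_{\cF_M}$. Since $\gamma$
has positive weights on $\on{Lie}U$, the identity over $X-y$ extends to a homomorphism
$U_{\cF_M}\to U_{\cF_M(\gamma y)}$. Extending the structure group near $y$ defines a
map
$$
\sigma:\Bunt{}_P^y\to\Bunt{}_P^y
$$
that changes nothing over $X-y$.

Locally on the target, $\sigma$ is a product with the affine space
$U(\cO)/t^\gamma U(\cO)t^{-\gamma}$. So $\sigma$ is smooth, and
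$\sigma^{-1}(\Bun_P)=\Bun_P$. Hence $\sigma^!$ preserves both $\bIC^0$ and
$j_!\omega$. Finally, $\sigma\pi_{glob}=\pi_{glob}\tau$ on $\widetilde\cY$.
\end{proof}

\ssec{Proofs of the theorems}\label{Sect_proofs}

\begin{Pp}\label{Pp_global}
The sheaf $\cK_{!*}$ is of $\IC$ type $0$. The sheaf $\cK_!$ is fibrewise constant and
supported on $\overline{\Gr}{}^0_P(\cY)$, and $J_\theta\cK_!=0$ for $\theta\ne0$. On
$\Gr_P^0(\cY)$ both restrict to the dualizing sheaf of the closed substack
$S_P^0(\cY)$.
\end{Pp}
\begin{proof}
Let $\cK$ denote either sheaf.

\Step1 The Pl\"ucker maps attached to characters of $M$ show that $\widetilde\cY$
meets $\Gr_P^\theta(\cY)$ only if $\theta=-\mu$ with $\mu\in\Lambda_{G,P}^{pos}$. This
is the support condition.

Let $\mu=0$. The maps $\cV^U_{\cF_M}\to\cV^U_{\cF'_M}$ are then injections of vector
bundles of equal rank and degree, hence isomorphisms. Since $\cV^U$ is a faithful
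$M$-module for suitable $\cV$, we get $\cF_M=\cF'_M$. So
$$
\widetilde\cY\cap\Gr_P^0(\cY)=S_P^0(\cY)=\pi_{glob}^{-1}(\Bun_P),
$$
which proves the last assertion.

From now on let $\theta=-\mu\ne0$. By the definitions,
$$
\widetilde\cY\cap\Gr_M^\theta(\cY)=\cM_x^\mu,\qquad
\widetilde\cY\cap\Gr_P^\theta(\cY)=\gt_\theta^{-1}(\cM_x^\mu),\qquad
\widetilde\cY\cap\Gr_{P^-}^\theta(\cY)=\cZ_x^\mu.
$$
On $\cZ^\mu_x$ we have $\pi_{glob}=q$ and $\gt_\theta^-=p$. The assertions still to be
proved are local on $\cM_x^\mu$. By Lemma~\ref{Lm_twist} they are invariant under
$\tau$, which twists both $\cF_M$ and $\cF'_M$. We may therefore work over the locus
where $\cF'_M$ is ample.

\Step2 A point of $\gt_\theta^{-1}(\cM_x^\mu)$ gives a $P$-torsor with Levi quotient
$\cF'_M$. The restrictions of both $\pi_{glob}$ and $\gt_\theta$ factor through the
resulting map
$$
\gt_\theta^{-1}(\cM_x^\mu)\to\cM_x^\mu\times_{\Bun_M}\Bun_P.
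$$
By Section~\ref{Sect_ample}, every sheaf on the target is a pullback from $\cM_x^\mu$.
So $\cK$ is fibrewise constant.

\Step3 Let $L$ be $q^!\bIC^0$ or $q^!j_!\omega$, according to the choice of $\cK$.
Since $q$ is smooth, $L$ is either $\IC_{\cZ^\mu}[r_\mu]$ or the extension by zero of
$\omega$ from $\mathring\cZ^\mu$. We claim that
\begin{equation}\label{eq_two}
i_\theta^!\cK\cong\iota^!s^!L,\qquad J_\theta\cK\cong\iota^!s^*L,
\end{equation}
the second isomorphism locally over $\Bun_M$. The first is clear from Step~1.

For the second, take a chart $S\times\Gr_G\to\cY$. This map is invariant under the
centre of $M$, which acts by automorphisms of $\cF_M$. So the pullback of $\cK$ is
equivariant for $\gamma$. It is the colimit of its $!$-restrictions to products of $S$
with finite unions of Schubert varieties. These restrictions are constructible, so
Braden's theorem applies to them, and hence to their colimit. Together with base
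change and the contraction principle, this gives
$$
J_\theta\cK\cong(\gt_\theta^-)_*(v_\theta^-)^!\cK\cong\iota^!p_*L\cong\iota^!s^*L.
$$

For $\cK_!$ we have $s^*L=0$. For $\cK_{!*}$, note that
$r_\mu=\dim\Bun_M-\la\theta,2\check\rho_P\ra$. The normalized degrees of the two
sheaves in \eqref{eq_two} are thus the perverse degrees of the two complexes in
Proposition~\ref{Pp_estimate}. This proves (b) and (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
By Propositions~\ref{Pp_local} and~\ref{Pp_global}, the sheaves
$\pi_{loc}^!\ICs_{P,0}$ and $\cK_{!*}$ are of $\IC$ type $0$ and agree on the open
stratum. Proposition~\ref{Pp_rigid} gives the theorem for $\eta=0$.

The Hecke functors for $M$ at $x$ act on sheaves on $M(\cO)\backslash\Gr_G$, on $\cY$
and on ${}_{x,\infty}\Bunt_P$. In each case the correspondence modifies $\cF_M$ at $x$
and keeps the other data. So these functors commute with $\pi_{loc}^!$ and
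$\pi_{glob}^!$ by base change. Theorem~4.1.3 of \cite{BG} states that
$\Sat_M(V_M^\eta)\ast\IC^0_{glob}\cong\IC^\eta_{glob}$. This functor carries degree
$\epsilon+\bar\eta$ to degree $\epsilon$, and
$d_{\epsilon+\bar\eta}-d_\epsilon=\la\eta,2\check\rho_P\ra$. Hence
$\cS_\eta\ast\bIC^0\cong\bIC^\eta$. With Corollary~\ref{Cor_Hecke} we obtain
$$
\pi_{glob}^!\bIC^\eta\cong\cS_\eta\ast\cK_{!*}
\cong\pi_{loc}^!(\cS_\eta\ast\ICs_{P,0})\cong\pi_{loc}^!\ICs_{P,\eta}.
$$

By Proposition~\ref{Pp_rigid} and Lemma~\ref{Lm_constant}~i), the automorphisms of
this sheaf are those of $\pi_{loc}^!\cS_\eta$. They consist of one scalar for each
component of $\Bun_M$. So exactly one isomorphism has the prescribed restriction to
$S_P^\eta(\cY)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_standard}]
The $!$-extension of $\omega$ from $S^0_P$ is the colimit of the $!$-extensions of
$\omega$ from the $U_n$-orbits of the base point. It is fibrewise constant by
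Lemma~\ref{Lm_constant}, and so is its pullback $\Delta$. Clearly $J_\theta\Delta=0$
for $\theta\neq0$. The map $\Delta\to\cK_!$ is the identity on the open stratum. It is
an isomorphism by Propositions~\ref{Pp_global} and~\ref{Pp_rigid}.
\end{proof}

\section{Comparison with the dual baby Verma object}\label{Sect_Verma}

\ssec{The statement}

\sssec{} Let $I_P,I_{P^-}\subset G(\cO)$ be the preimages of $P$ and $P^-$, and put
$I_M=I_P\cap I_{P^-}$. For a subgroup $Q\subset G(\cO)$, let $\Shv(\Gr_G)^{Q,ren}$ be
the ind-completion of the category of $Q$-equivariant constructible complexes with
finite-dimensional support. For $Q'\subset Q$, let $\Av_*^{Q/Q'}$ be the right adjoint
of the forgetful functor $\on{oblv}$. The long intertwining functor of \cite{DL}, which
is convolution with the costandard object of the open cell, is
$$
\Upsilon=\Av_*^{I_{P^-}/I_M}\circ\on{oblv}\,[\dim U]:
\Shv(\Gr_G)^{I_P,ren}\to\Shv(\Gr_G)^{I_{P^-},ren}.
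$$

\sssec{} Let $\check P$ be the dual parabolic and $\check{\mathfrak u}$ the Lie algebra
of its unipotent radical. Let
$\zeta:B\check P\to(\check{\mathfrak u}\times_{\check{\mathfrak g}}0)/\check P$ be the
inclusion of the underlying classical stack. The dual baby Verma object is
$\zeta_*\cO(\check P/\check M)$.

The theorem below is formulated by means of the equivalence
$$
\Psi:\Shv(\Gr_G)^{I_{P^-},ren}\cong
\on{IndCoh}((\check{\mathfrak u}\times_{\check{\mathfrak g}}0)/\check P)
$$
of Chen--Dhillon and Campbell--Raskin \cite{CD, CR}. We take it as given, in the
normalization of \cite{DL}. Let $\mathcal B_n$ be the $*$-extension of the constant
perverse sheaf on the $I_{P^-}$-orbit of $t^{-n\gamma}$. The only property of $\Psi$
that we need is
\begin{equation}\label{eq_Psi}
\Psi(\mathcal B_n\ast\Sat(V))\cong\zeta_*(e^{-n\gamma}\otimes V),
\qquad n\ge0,\ V\in\on{Rep}(\check G).
\end{equation}

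\begin{Thm}\label{Thm_Verma}
Let $\eta=0$, and form $\ICs_{P,0}=\colim A_n$ in $\Shv(\Gr_G)^{M(\cO),ren}$. There is
a canonical isomorphism
$$
\Psi\,\Upsilon\Av_*^{I_P/M(\cO)}(\ICs_{P,0})\cong
\zeta_*\cO(\check P/\check M)[\dim U].
$$
\end{Thm}

\begin{Rem}
This is the theorem of (\cite{DL}, Section~4.5). The renormalized semi-infinite
category used there is by definition identified with $\Shv(\Gr_G)^{I_P,ren}$ through
$\Av_*^{I_P/M(\cO)}$. The colimit has to be formed after renormalizing, as it is in the
proof in \cite{DL}. Forming it first and applying the left adjoint embedding gives a
different object, already for a torus.

Below we compose the two averaging functors at the outset. This makes the
invertibility of intertwining functors and their commutation with Wakimoto objects
unnecessary. The description of $\cO(\check P/\check M)$ by poles along a divisor in
Step~3 is noted in \cite{DL}.
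\end{Rem}

\ssec{Proof of Theorem~\ref{Thm_Verma}}\mbox{}

\Step1 Let $K$ be $P(\cO)$-equivariant, as all the $A_n$ are. Since
$I_P=I_M\cdot P(\cO)$, base change gives
$$
\on{oblv}\Av_*^{I_P/P(\cO)}K\cong\Av_*^{I_M/(I_M\cap P(\cO))}K.
$$
Both $P(\cO)$ and $I_M\cap P(\cO)$ are semidirect products of $M(\cO)$ with
prounipotent groups. So on both sides we may average from $M(\cO)$ instead. Hence,
functorially in $K$,
$$
\Upsilon\Av_*^{I_P/M(\cO)}K\cong\Phi(K)[\dim U],
\qquad\text{where }\Phi=\Av_*^{I_{P^-}/M(\cO)}.
$$

\Step2 The $I_{P^-}$-orbit of $t^{-n\gamma}$ is an affine space of dimension
$\la n\gamma,2\check\rho\ra$. The stabilizer is a semidirect product of $M(\cO)$ with a
prounipotent group. Thus
$\Phi(\delta_{t^{-n\gamma}})[\la n\gamma,2\check\rho\ra]\cong\mathcal B_n$. The functor
$\Phi$ commutes with convolution on the right, so \eqref{eq_Psi} gives
$$
\Psi\Phi(A_n)\cong\zeta_*W_n,\qquad W_n=e^{-n\gamma}\otimes V^{n\gamma}.
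$$
The functor $\zeta_*$ identifies the abelian category of $\check P$-modules with the
heart of the target. The transition maps therefore come from a sequence of
$\check P$-modules $e=W_0\to W_1\to\cdots$.

The map $\delta_1=A_0\to A_n$ is nonzero by Section~\ref{Sect_def}. Since $\delta_1$ is
$I_{P^-}$-equivariant, this map factors through $\Phi(A_0)\to\Phi(A_n)$. So the image
$w_n\in W_n$ of $1\in W_0$ is nonzero. It spans the zero weight space of $W_n$, which
is the highest weight line.

\Step3 Let $\ell_n$ be the $\check T$-invariant functional on $W_n$ with
$\ell_n(w_n)=1$. It is $\check M$-invariant, and $\ell_{n+1}$ restricts to $\ell_n$.
Frobenius reciprocity gives compatible maps of $\check P$-modules
$W_n\to\cO(\check P/\check M)$.

By the Borel--Weil theorem, $V^{n\gamma}=H^0(\check G/\check P^-,\mathcal L^n)$ for an
ample line bundle $\mathcal L$. The section $w_n$ is proportional to $w_1^n$, and the
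nonvanishing locus of $w_1$ is the open cell $\check P/\check M$. Our map restricts a
section to this cell and divides it by $w_n$. Since
$$
\cO(\{w_1\ne0\})=\colim_n\,w_1^{-n}H^0(\check G/\check P^-,\mathcal L^n),
$$
we obtain $\colim W_n\cong\cO(\check P/\check M)$. Applying $\zeta_*$ and Step~1
completes the proof. \qed

\end{document}
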